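\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\Nn}{\mathcal N}
\allowdisplaybreaks

\begin{document}

\title{Chemotactic collapse through an imploding shell in a chemotaxis model with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann problem for $u_t=\Delta u-\nabla\cdot(u\nabla v)$, $v_t=\Delta v-v+w$, $0=\Delta w-w+u$ in a ball of $\R^n$, $n\ge5$, for which Mao and Li proved finite-time blowup. We show that for an explicit open set of radial data, which contains data of every mass, the cells form a Dirac mass at the blowup time $T$. This mass is carried by a thin imploding shell whose radius is of order $(T-t)^{3/(n+2)}$ for $n\le10$ and $(T-t)^{1/4}$ for $n\ge10$. The change of law is caused by the linear degradation of $w$. For $n\le9$ the shell converges to a universal travelling wave. For $n\ge11$ it is Gaussian, and its radius is asymptotic to $[4n(n-2)(n-6)(T-t)]^{1/4}$, whatever its mass. Data leading to this collapse are dense among radial data in $L^p$ for every $p<n/4$.
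\end{abstract}

\section{Introduction}

The subject of this paper is the structure of singularities in the chemotaxis system with indirect signal production
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v),&x\in\Omega,\ t>0,\\
v_t=\Delta v-v+w,&x\in\Omega,\ t>0,\\
0=\Delta w-w+u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
(u,v)(\cdot,0)=(u_0,v_0),&x\in\Omega,
\end{cases}
\end{equation}
where $\Omega=B_R\subset\R^n$ and $n\ge5$. We always assume that
\begin{equation}\label{data}
u_0\in C^0(\overline\Omega)\setminus\{0\}\text{ and }v_0\in C^2(\overline\Omega)\text{ are nonnegative and radial, and }\partial_\nu v_0=0.
\end{equation}

A basic question about the Keller--Segel model \cite{KS} and its variants is whether blowup means \emph{chemotactic collapse}, that is, concentration of a positive mass of cells at one point. When the cells produce the signal directly, the answer depends on the dimension.
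\begin{itemize}
\item In the plane, Herrero and Vel\'azquez \cite{HV} constructed radial solutions which form a Dirac mass.
\item In higher dimensions, blowup occurs at every mass \cite{Win}, but it need not be a collapse. In the parabolic-elliptic case, radially decreasing solutions in a ball have a final profile bounded by $C|x|^{-2}$ \cite{SW}.
\item For the parabolic-elliptic model, collapse through an imploding shell was found by matched asymptotics in \cite{HMV}; see also \cite{BCKSV}. Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN} constructed such solutions for $n\ge3$ and proved their radial stability. Their shell has radius of order $(T-t)^{1/n}$, and its profile is a viscous Burgers wave.
\end{itemize}

For indirect signal production, Fujie and Senba \cite{FS1,FS2} identified the critical dimension four and the critical mass $64\pi^2$ of the fully parabolic version of \eqref{sys}. Mao and Li \cite{ML} proved that radial solutions of \eqref{sys} with low energy blow up in finite time when $n\ge5$. They also showed that such data are dense among positive radial data in $L^p\times W^{2,2}$ for $p<2n/(n+4)$. Mao, Liu and Li then obtained finite-time blowup for the fully parabolic system, for $n\ge5$ in \cite{MLL1} and for $n=4$ in \cite{MLL3}. For variants in which the second equation is elliptic and the third is parabolic, blowup was proved by comparison in \cite{TW,MLL2,Soga}; the paper \cite{MLL2} concerns collapse in dimension four.

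The proofs for $n\ge5$ exclude global existence by a differential inequality or by an exploding subsolution. They do not follow the solution up to its own blowup time. To our knowledge, it has remained open whether \eqref{sys} admits chemotactic collapse, and no blowup rate or profile has been determined.

\subsection*{Main ideas and results}

Let $\omega$ be the area of the unit sphere. The following heuristic guides our construction. Suppose that a mass $\omega M$ lies on a sphere of radius $\rho$, with surface density $\sigma=M\rho^{1-n}$, and moves inward with speed $c$. Since $v$ needs time to build up, the inward drift felt by the cells is only about $\sigma/c^2$. Moreover, $\Delta w=w>0$ in the empty cavity. This produces an outward drift $\beta\rho$, where $\beta'=w(0,t)/n$. We thus expect
\begin{equation}\label{heur}
c\approx\frac{\sigma}{c^2}-\beta\rho,\qquad \beta'\approx\frac{M\rho^{2-n}}{n(n-2)}.
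\end{equation}
The term $\beta\rho$ is negligible for $n<10$, but it dominates $c$ for $n>10$.

Fix $A\ge1$ and $\alpha\in(0,\frac13)$. We consider data for which there is an annulus $\mathcal A=\{\rho_0<|x|<\rho_0+h\}\subset\Omega$ such that, with $M:=\omega^{-1}\int_{\mathcal A}u_0$,
\begin{equation}\label{H}
u_0<A\ \text{ in }\overline\Omega\setminus\mathcal A,\qquad |\Delta v_0|<A\ \text{ in }\overline\Omega,\qquad \rho_0^{n-4-3\alpha}<M<A,\qquad Mh^3<\rho_0^{n-1}.
\end{equation}
These conditions are open in $C^0\times C^2$, and they leave the shape of $u_0$ in $\mathcal A$ free. We write $f\asymp g$ if $f/g$ lies between two positive constants, and we put
\[
\gamma:=\min\Big\{\frac{n+2}3,\,4\Big\}.
\]

\begin{theorem}\label{T1}
Let $n\ge5$, $R>0$, $A\ge1$ and $\alpha\in(0,\frac13)$. There is $\rho_\star>0$ with the following property. If \eqref{data} and \eqref{H} hold with $\rho_0<\rho_\star$, then the classical solution of \eqref{sys} blows up at a time $T\le\rho_0^2$, and
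\[
u(\cdot,t)\overset{*}{\rightharpoonup}\omega M_*\delta_0+f\qquad\text{as }t\nearrow T.
\]
Here $|M_*/M-1|\le\rho_0$, and $f\in L^1(\Omega)$ is the locally uniform limit of $u(\cdot,t)$ in $\overline\Omega\setminus\{0\}$. Define $r_*(t)$ by $\int_{B_{r_*(t)}}u(\cdot,t)=\omega M_*/2$. Then, for $t$ near $T$,
\[
r_*(t)\asymp(T-t)^{1/\gamma},\qquad
\|u(\cdot,t)\|_{L^\infty}\asymp
\begin{cases}(T-t)^{-4(n-1)/(n+2)},&5\le n\le10,\\ (T-t)^{-3(n-2)/8},&n\ge10,\end{cases}
\]
while $u(0,t)$ remains bounded.
\end{theorem}

Without its degradation terms, the system is invariant under the scaling $u\mapsto\lambda^4u(\lambda x,\lambda^2t)$. The self-similar rate is therefore $(T-t)^{-2}$, and the blowup above is of type II. Outside the transitional dimension we can identify the constants and the profile.

\begin{theorem}\label{T2}
In the setting of Theorem~\ref{T1}, let $\sigma_*:=M_*r_*^{1-n}$. The following hold as $t\nearrow T$.

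\emph{(i)} If $5\le n\le9$, then $r_*^\gamma\sim\gamma k_*M_*^{1/3}(T-t)$ and
\[
\sup_{x\in\Omega}\Big|\sigma_*^{-4/3}u(x,t)-\Phi'\big(\sigma_*^{1/3}(|x|-r_*)\big)\Big|\to0 .
\]
The number $k_*>0$ and the function $\Phi$ depend neither on the data nor on $n$. The function $\Phi$ increases from $0$ to $1$, satisfies $\Phi(0)=\frac12$, and solves $\Phi''=(k_*-Q)\Phi'$, $Q''=k_*Q'-\Phi$ with $Q(-\infty)=0$.

\emph{(ii)} If $n\ge11$, let $\kappa_n:=n(n-2)(n-6)$ and $\lambda_*:=(\kappa_nr_*^{n-4}/M_*)^{1/2}$. Then $r_*^4\sim4\kappa_n(T-t)$ and
\[
\sup_{x\in\Omega}\bigg|\frac{\lambda_*}{\sigma_*}u(x,t)-\frac1{\sqrt{2\pi}}\exp\Big(-\frac{(|x|-r_*)^2}{2\lambda_*^2}\Big)\bigg|\to0 .
\]
\end{theorem}

Finally, collapse can be triggered near any datum, in every Lebesgue space below the scale-critical space $L^{n/4}$. Note that $n/4>2n/(n+4)$.

\begin{theorem}\label{T3}
Let $n\ge5$ and $1\le p<n/4$, and let $(u_0,v_0)$ satisfy \eqref{data}. There are radial $u_{0k}\ge0$ with $\int_\Omega u_{0k}=\int_\Omega u_0$ and $u_{0k}\to u_0$ in $L^p(\Omega)$ such that Theorems~\ref{T1} and \ref{T2} apply to $(u_{0k},v_0)$. Moreover, if $0<m_1<m_2\le m$, then some data of total mass $m$ satisfy the hypotheses of Theorem~\ref{T1} and have $\omega M_*\in(m_1,m_2)$.
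\end{theorem}

\begin{remark}
The closest earlier work is \cite{CGMN}, and the picture of an imploding shell is due to \cite{HMV}. The proof in \cite{CGMN} uses a scalar equation, its explicit wave and the spectrum of the linearization at this wave. In \eqref{sys} the drift depends on the whole history of the shell, and we proceed differently. We let the solution itself drive a pair of barriers, which keeps the shell thin until it reaches the origin. We then classify all limits of rescaled solutions.

Cumulative mass functions go back to \cite{JL}, and they were used for indirect production in \cite{TW,MLL2,Soga}. The idea of deducing blowup asymptotics from a Liouville theorem is familiar from \cite{MZ}. Our Liouville theorem adapts the sliding method for transition fronts of Berestycki and Hamel \cite{BH}.

All our results concern radial solutions, and we do not claim that every blowup is of this kind. For $n=10$ we obtain only the two-sided bounds of Theorem~\ref{T1}.
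\end{remark}

Section~\ref{S2} collects preliminaries. In Section~\ref{S3} we trap the mass in a thin shell. Section~\ref{S4} gives pointwise estimates and produces the Dirac mass. Section~\ref{S5} classifies the limiting fronts, and Section~\ref{S6} completes the proofs of Theorems~\ref{T1} and \ref{T2}. Theorem~\ref{T3} is proved in Section~\ref{S7}.

\section{Preliminaries}\label{S2}

We use the following local theory from \cite[Section 2]{ML}.

\begin{proposition}
Under \eqref{data}, problem \eqref{sys} has a unique classical solution on a maximal interval $[0,T_{\max})$. It is radial, it is positive for $t>0$, and $\int_\Omega u=\int_\Omega w=\int_\Omega u_0$. If $T_{\max}<\infty$, then $\|u(\cdot,t)\|_{L^\infty}\to\infty$ as $t\nearrow T_{\max}$.
\end{proposition}

By the usual heat semigroup estimates, $u$ is bounded on any finite time interval on which $\nabla v$ is bounded.

From now on \eqref{H} is assumed. Let $\J g(t):=\int_0^te^{(t-t')(\Delta-1)}g(t')\dd t'$, where $\Delta$ is the Neumann Laplacian. Since $v=e^{t(\Delta-1)}v_0+\J w$ and $-\Delta w=u-w$, we have
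\begin{equation}\label{lapv}
|\Delta v+\J u-\J w|\le A .
\end{equation}
Define $p:=-v_r$ and
\[
U:=\int_0^ru\,\eta^{n-1}\dd\eta,\qquad Z:=\int_0^r\J u\,\eta^{n-1}\dd\eta,\qquad W:=\int_0^r\J w\,\eta^{n-1}\dd\eta .
\]
These three functions are bounded and nondecreasing in $r$. With $\mathcal L:=\partial_r^2-\frac{n-1}r\partial_r$,
\begin{equation}\label{UZ}
U_t=\mathcal LU+pU_r,\qquad Z_t=\mathcal LZ-Z+U,\qquad |p-r^{1-n}(Z-W)|\le Ar .
\end{equation}
We regard $a:=U/r^n$ and $b:=Z/r^n$ as radial functions on a ball of $\R^{n+2}$. They are regular at the origin and satisfy
\begin{equation}\label{ab}
a_t=\Delta_{n+2}a+pa_r+n\frac pr\,a,\qquad b_t=\Delta_{n+2}b-b+a .
\end{equation}

\begin{lemma}\label{crude}
For $t<\min\{T_{\max},\ln2/(4nA)\}$ we have $U\le e^{4nAt}(M+Ar^n)$ and $Z\le2t(M+Ar^n)$.
\end{lemma}

\begin{proof}
Put $E=M+Ar^n$, so that $\mathcal LE=0$. The first inequality is strict at $t=0$, at $r=0$ and at $r=R$. As long as it holds, the second follows by comparison, and then $pE_r\le nA(2E+Ar^n)\le3nAE$. Hence $U$ cannot touch $e^{4nAt}E$.
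\end{proof}

We need three standard linear facts. First, the Neumann heat kernel dominates the Dirichlet kernel. For small $\tau$, the latter is at least half the Gaussian kernel at points near the origin whose distance is at most $2\sqrt\tau$. Hence there is $k_0=k_0(n)>0$ such that, for small $r$,
\begin{equation}\label{kernel}
e^{\tau(\Delta-1)}\mathbf 1_{B_r}\ge k_0\quad\text{in }B_{r+\sqrt\tau},\qquad 0<\tau\le r^2 .
\end{equation}
By symmetry of the kernel, this gives
\begin{equation}\label{Zlow}
Z(r,t)\ge k_0\int_{(t-r^2)_+}^tU\big(r+\sqrt{t-t'},t'\big)\dd t'.
\end{equation}
Second, the Neumann Green function of $1-\Delta$ satisfies
\begin{equation}\label{green}
0<G(x,x')\le C|x-x'|^{2-n},\qquad (n-2)\omega|x-x'|^{n-2}G(x,x')\to1\quad\text{as }x,x'\to0 .
\end{equation}
Recall also that the mean of $|x-x'|^{2-n}$ over $|x'|=r'$ equals $\max\{|x|,r'\}^{2-n}$.

Third, let $g_t=\Delta g+b_1\cdot\nabla g+b_0g+g_0$ in a backward parabolic cylinder of radius $\ell$, with $\ell|b_1|+\ell^2|b_0|$ bounded. Interior $L^q$ estimates \cite{LSU} give
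\begin{equation}\label{grad}
|\nabla g|\le C\big(\ell^{-1}\sup|g|+\ell\sup|g_0|\big)
\end{equation}
in the half-size cylinder, together with the corresponding H\"older bounds for $g$ and $\nabla g$.

\section{Trapping the mass in a thin shell}\label{S3}

In this section we follow the shell up to the blowup time. Let $\theta\in(0,\frac1{10})$ and $X>0$ be constants, to be fixed below, and put $\kappa:=5\theta$, $K:=2\theta^{-5}$ and $V_1:=\kappa+K$. Given $\rho>0$ and $\beta\ge0$, define $\sigma$, $c>0$, $N$, $\Lambda$ and $L$ by
\begin{equation}\label{param}
\sigma=M\rho^{1-n},\qquad c^2(c+\beta\rho)=\sigma,\qquad N=c\rho,\qquad \Lambda=\frac\sigma{c^3}=1+\frac{\beta\rho}c,\qquad L=\rho^{-\alpha/2}.
\end{equation}
We use the stretched coordinate $y:=c(r^2-\rho^2)/(2\rho)$, and we write $r_y$ for the radius whose coordinate is $y$. Extend $U$ as a constant for $r>R$, and let $(\rho,\beta)$ solve
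\begin{equation}\label{ode}
\begin{gathered}
\rho'=-cV,\qquad \beta'=\frac{M\rho^{2-n}}{n(n-2)},\qquad \rho(0)=\rho_0,\qquad\beta(0)=0,\\
V:=\kappa+K\mu,\qquad \mu:=\min\{1,U(r_X,t)/M\},
\end{gathered}
\end{equation}
on its maximal interval $[0,T_1)\subset[0,T_{\max})$. Thus the radius $\rho$ speeds up whenever mass comes close behind it. We also introduce the time $s:=\int_0^tc^2$.

Throughout this section, constants depend only on $n,R,A,\alpha$. The symbol $o(1)$ denotes quantities which tend to zero with $\rho_0$, uniformly in time and in the data.

\begin{proposition}\label{trap}
For suitable $\theta,X,D$ and small $\rho_0$, we have $T:=T_{\max}=T_1\le C\rho_0^{2+\alpha}$, and $\rho(t)\to0$ as $t\nearrow T$. On $[0,T)$,
\begin{gather}
a\le\frac{4\sigma}\rho e^{2\theta y}+2A\quad(y\le0),\qquad b\le\frac{\sigma}{c^2\rho}e^{\theta y}+2\quad(y\le L),\label{P1}\\
U(r_{D+1},t)\ge\frac M2,\qquad U(2\rho,t)\ge(1-t-2e^{-L/2})M,\label{P2}\\
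w\le CM\rho^{2-n},\qquad \J w\le C\beta .\label{P3}
\end{gather}
\end{proposition}

We first show that the parameters vary slowly in the time $s$.

\begin{lemma}\label{slow}
For small $\rho_0$, on $[0,T_1)$,
\[
N\ge\tfrac12\rho^{-\alpha},\qquad \frac{|\rho'|}\rho+\frac{|c'|}c\le C\rho^\alpha c^2,\qquad T_1-t\le C\rho^{2+\alpha}.
\]
\end{lemma}

\begin{proof}
By \eqref{H}, $M\rho^{4-n}\ge\rho^{-3\alpha}$. Put $Y_0=\beta\rho^{n-2}/M$. Since $N^3\le M\rho^{4-n}$, \eqref{param} gives
\[
N^{-2}=\frac N{M\rho^{4-n}}+Y_0\le\rho^{2\alpha}+Y_0,\qquad Y_0'=\frac1{n(n-2)}+(n-2)Y_0\frac{\rho'}\rho .
\]
At a first time with $Y_0=\rho^{2\alpha}$ we would have $-\rho'/\rho\ge\frac\kappa2\rho^{-2-\alpha}$, and so $(Y_0-\rho^{2\alpha})'\le1-\kappa\rho^{\alpha-2}<0$. Hence $Y_0<\rho^{2\alpha}$. The bounds on $N$, $\rho'$ and $T_1-t$ follow. Finally,
\[
\frac{2c'}c+\frac{c'+\beta'\rho+\beta\rho'}{c+\beta\rho}=\frac{\sigma'}\sigma\qquad\text{and}\qquad\frac{\beta'\rho}{c+\beta\rho}=\frac{c^2\rho^2}{n(n-2)},
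\]
which gives the bound on $c'$.
\end{proof}

In particular,
\begin{equation}\label{yt}
y_t=c^2\big(V+O(\rho^\alpha|y|)\big),\qquad y_r=cr/\rho,
\end{equation}
and $r/\rho=1+o(1)$ for $|y|\le L$. The quantities $c,\sigma,\beta$ are bounded by fixed powers of $1/\rho$, so they are negligible against $e^{\theta L}$. Lemma~\ref{crude} gives $U\le3M$ for $r\le2\rho_0$.

We now define the barriers. They involve two more constants $s_1$ and $D$, with $D\ge X\ge(3+V_1)s_1+3$. Let $\eta(s)$ solve $\eta_s=V-S$, where
\[
\eta(0)=2,\quad S=-3\quad\text{for }s<s_1;\qquad \eta(s_1)=D,\quad S=2\kappa+V_1(\eta-D+1)_+\quad\text{for }s\ge s_1 .
\]
Then $\eta\le D$, and the jump of $\eta$ at $s_1$ is upward. Write $\tilde U(y,s):=U/M$. We claim that
\begin{align}
a&<\bar a:=\frac{4\sigma}\rho e^{2\theta y}+A+(8nA^2+2)t&&\text{for }y\le0,\label{B1}\\
b&<\bar b:=\frac{\theta\sigma}{c^2\rho}e^{\theta y}+1+3At&&\text{for }y\le L,\label{B2}\\
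\tilde U&>1-e^{-z}-e^{z-L}-t&&\text{for }z:=y-\eta\in[0,L/2].\label{B3}
\end{align}
These inequalities hold at $t=0$, because $h<1/c(0)$. The jump of $\eta$ preserves \eqref{B3}, because $\tilde U$ increases in $y$. Suppose that one of them fails for the first time at $t_*<T_1$. In the next three lemmas we work on $[0,t_*]$, where their non-strict versions hold. There \eqref{B3} gives
\begin{equation}\label{half}
\tilde U(\eta+1,s)\ge\tfrac12 ,
\end{equation}
and together with \eqref{B1} this keeps $\eta$ bounded below.

\begin{lemma}\label{wb}
There are $k_1,K_1>0$, depending only on $n$ and $R$, such that $W\le K_1\beta r^n$ for all $r$, and $W\ge k_1\beta r^n$ for $r\le\rho$. Moreover, \eqref{P3} holds.
\end{lemma}

\begin{proof}
We have $U\le4M\min\{1,(r/\rho)^n\}+2Ar^n$ and $M\rho^{2-n}\ge\rho^{-2}$. By \eqref{green} and an integration by parts,
\[
w\le C\int_0^Rr^{2-n}U_r\dd r\le CM\rho^{2-n}.
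\]
This proves the upper bounds. By \eqref{half} and \eqref{green}, $w\ge M\rho^{2-n}/C$ in $B_\rho$. For $t'<t$ we have $\rho(t)\le\rho(t')$ and $t-t'\le\rho(t')^2$. Hence \eqref{kernel} gives $\J w\ge\beta/C$ in $B_{\rho(t)}$. None of these constants involves $\theta,X,s_1$ or $D$.
\end{proof}

We now fix the constants in the following order, and we choose $\rho_0$ small afterwards:
\begin{equation}\label{const}
\begin{gathered}
\theta\le k_1,\qquad \frac{k_0}4\Big(\frac1\kappa-16\Big)\ge2(2K_1+4);\qquad q_1:=2(2K_1+V_1+4),\qquad s_1:=\frac{4q_1}{k_0};\\
X\ge(3+V_1)s_1+3,\qquad 4e^{-\theta X}\le3\theta^3;\qquad \frac{k_0}{2K}\Big(\frac{D-X}2-3\Big)\ge q_1 .
\end{gathered}
\end{equation}

\begin{lemma}\label{upper}
Inequalities \eqref{B1} and \eqref{B2} are strict at $t_*$.
\end{lemma}

\begin{proof}
Since $\sigma/(c^2\rho)=c/\rho+\beta$ and $\theta\le k_1$, we obtain from \eqref{UZ}, \eqref{B2} and Lemma~\ref{wb} that
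\[
p/r\le\theta(c/\rho)e^{\theta y}+3A\qquad\text{for }y\le0 .
\]
Let $\mathcal P=\partial_t-\Delta_{n+2}-p\partial_r-np/r$ and $E=4\sigma\rho^{-1}e^{2\theta y}$. For $-L\le y\le0$, \eqref{yt} yields
\[
\mathcal PE\ge c^2E\big(2\theta V-4\theta^2-2\theta^2-o(1)\big)\ge3\theta^2c^2E .
\]
For $y<-L$ the factor $e^{2\theta y}$ makes all error terms small, so $\mathcal PE\ge3\theta^2c^2E-1$ for all $y\le0$. Next, $\bar a-E\le2A$ and $\sigma\rho\ge\rho^{-2}$, so that
\[
\mathcal P(\bar a-E)\ge8nA^2+2-2nA\big(c^2\rho^{-2}e^{2\theta y}+4A\big)\ge2-o(1)c^2E .
\]
Thus $\mathcal P\bar a>0$. Since $a\le3\sigma/\rho<\bar a$ at $y=0$, the function $a$ cannot touch $\bar a$.

Now let $E_1=\theta\sigma c^{-2}\rho^{-1}e^{\theta y}$. For $|y|\le L$,
\[
(\partial_t-\Delta_{n+2})E_1\ge\theta^2\frac\sigma\rho e^{\theta y}(3\theta+K\mu)\ge\frac{4\sigma}\rho e^{\theta y}\max\{\sqrt\mu,e^{-\theta X}\},
\]
by $K=2\theta^{-5}$ and \eqref{const}. In this range $(a-2A)_+\le4\sigma\rho^{-1}\min\{1,e^{2\theta y}\}$. For $y\le X$ we also have $U\le3\mu M$, and hence $a\le4\mu\sigma/\rho$. Taking the geometric mean of the two bounds for $y\le X$, and using the first one for $y>X$, we find $(\partial_t-\Delta_{n+2})E_1\ge a-2A$. For $y<-L$, both $(\partial_t-\Delta_{n+2})E_1$ and $(a-2A)_+$ are $o(1)$. Therefore $(\partial_t-\Delta_{n+2})\bar b>a$ for all $y\le L$. At $y=L$ we have $b<\bar b$ by Lemma~\ref{crude}. By \eqref{ab}, $b$ cannot touch $\bar b$.
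\end{proof}

The lower barrier rests on a dichotomy. If the barrier moves slowly, then the mass behind it has time to create a strong drift. If it moves fast, then $\rho$ has moved fast, and this is possible only if mass has passed by and created the drift.

\begin{lemma}\label{lower}
Inequality \eqref{B3} is strict at $t_*$.
\end{lemma}

\begin{proof}
Put $q=c^2Z/M$ and $P=pr/(c\rho)$. By \eqref{UZ}, \eqref{yt} and Lemma~\ref{wb},
\begin{gather}
\tilde U_s=(r/\rho)^2\tilde U_{yy}+\big(P-V+O(\rho^\alpha(1+|y|))\big)\tilde U_y,\label{Ueq}\\
P\ge\tfrac12\Lambda q-2K_1(\Lambda-1)-o(1)\qquad\text{for }|y|\le L .\label{Plow}
\end{gather}

\emph{Step 1: $P\ge S+2$ for $\eta\le y\le L$.} For $s\le s_1$, Lemma~\ref{slow} gives $\Lambda=1+o(1)$. Hence $P\ge-1$, which is the claim for $S=-3$. Let $s\ge s_1$. Since $\Lambda\ge1$ and $q$ increases in $y$, it suffices to show that
\begin{equation}\label{goal}
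q(\eta(s),s)\ge2(2K_1+S+3).
\end{equation}
The right side is at most $q_1$. Put $\xi(s)=-\int_0^sV$ and $\zeta=\xi+\eta$, so that $\zeta_s=-S$. By \eqref{Zlow}, \eqref{yt} and Lemma~\ref{slow},
\begin{equation}\label{memory}
q(\eta(s),s)\ge\frac{k_0}2\int_I\tilde U\big(\zeta(s)-\xi(s')+\sqrt{s-s'}-1,\,s'\big)\dd s'
\end{equation}
for every interval $I\subset[0,s]$ within a fixed distance of $s$.

Suppose first that $s\ge s_1+1/\kappa$ and that $\eta\le D-1$ on $[s-1/\kappa,s]$. Then $S=2\kappa\le1$ there. For $s-1/\kappa\le s'\le s-16$, the first argument of $\tilde U$ in \eqref{memory} is at least $\eta(s')+1$. So \eqref{half} and \eqref{const} give \eqref{goal}.

Otherwise $\eta(s)\ge D-2$, because $\eta(s_1)=D$ and $\eta_s\ge-\kappa$ wherever $\eta\le D-1$. There are two cases.

If $\zeta(s)\ge\xi(s_1)+X+1$, then $2\kappa(s-s_1)\le\zeta(s_1)-\zeta(s)\le D$. Moreover, $\zeta(s)\ge3s_1+4\ge\zeta(s')+2$ for $s'<s_1$. Taking $I=[0,s_1)$ and using \eqref{half}, we get $q\ge k_0s_1/4=q_1$.

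If not, then $\zeta(s)=\xi(s_0)+X+1$ for some $s_0\in(s_1,s)$, and $2\kappa(s-s_0)\le\zeta(s_0)-\zeta(s)\le D-X$. On $I=[s_0,s]$ the first argument of $\tilde U$ is at least $X$. Since $K\mu=V-\kappa$,
\[
q\ge\frac{k_0}2\int_{s_0}^s\mu=\frac{k_0}{2K}\big(\eta(s)-X-1-\kappa(s-s_0)\big)\ge\frac{k_0}{2K}\Big(\frac{D-X}2-3\Big)\ge q_1 .
\]

\emph{Step 2: no contact.} Let $\varphi=1-e^{-z}-e^{z-L}$. Contact is impossible at $z=0$, where $\varphi<0$. It is also impossible at $z=L/2$, where $\varphi_z=0<\tilde U_y$. In between, $\varphi_z\ge0$ and $\varphi_{zz}=-\varphi_z-2e^{z-L}$. Also $L_s=o(1)$ and $t_s=c^{-2}$. At a contact point, \eqref{Ueq} and Step 1 would give
\[
0\ge(\tilde U-\varphi+t)_s\ge\big(P-S-1-o(1)\big)\varphi_z-3e^{-L/2}+c^{-2}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{trap}]
By Lemmas~\ref{upper} and \ref{lower}, \eqref{B1}--\eqref{B3} hold on all of $[0,T_1)$. This gives \eqref{P1}--\eqref{P3}. Suppose that $\rho$ stayed away from zero. Then $T_1=T_{\max}<\infty$, while $b$ and $\J w$, and hence $\nabla v$, would be bounded. This is impossible, so $\rho\to0$. By \eqref{P2}, $u$ becomes unbounded as $t\nearrow T_1$, and so $T_1=T_{\max}$.
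\end{proof}

\section{Pointwise estimates and formation of a Dirac mass}\label{S4}

We next determine the order of the speed and show that the shell carries all the mass that collapses. From now on the solution is fixed, constants may depend on it, and $o(1)$ refers to $t\nearrow T$. Note that $2<\gamma\le(n+2)/3$.

\begin{lemma}\label{rates}
We have $c\asymp\rho^{1-\gamma}$, $-(\rho^\gamma)'\asymp1$ and $\rho^\gamma\asymp T-t$. Moreover, $\Lambda\to1$ if $n\le9$, and $\Lambda\asymp\rho^{10-n}$ if $n\ge10$.
\end{lemma}

\begin{proof}
Put $H=1/(c\rho^3)$, $Y=\beta\rho^{n-6}/M$ and $\ell=\ln(1/\rho)$. From \eqref{param} and \eqref{ode},
\begin{equation}\label{HY}
H^2=Y+\frac{\rho^{n-10}}{MH},\qquad \frac1\Lambda=1-\frac Y{H^2},\qquad \frac{\mathrm dY}{\mathrm d\ell}=\frac H{n(n-2)V}-(n-6)Y .
\end{equation}
In particular, $H\asymp\sqrt Y+\rho^{(n-10)/3}$. If $n\ge10$, the differential equation shows that $Y\asymp1$ near $T$, and so $H\asymp1$. If $n\le9$, it gives
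\[
\frac{\mathrm dY}{\mathrm d\ell}\le\Big(\frac{13}2-n\Big)Y+Ce^{(10-n)\ell/3}.
\]
Since $\frac{13}2-n<\frac{10-n}3$, we obtain $Y\le C\rho^{(n-10)/3}$. Hence $H\asymp\rho^{(n-10)/3}$ and $Y/H^2\to0$. The assertions follow.
\end{proof}

Put $d:=r^\gamma-\rho(t)^\gamma$. Then $c^{-2}\asymp\rho^{2\gamma-2}$, and $d\asymp y/c^2$ for $\rho<r\le2\rho$. We define the \emph{wake} as
\[
\mathcal W:=\{(r,t):\ d\ge X_1r^{2\gamma-2},\ r\le r_1,\ t_1\le t<T\}.
\]
We choose $X_1$ large, then $r_1$ small, and then $t_1$ close to $T$. On the inner boundary of $\mathcal W$ we have $y\asymp X_1$, and $\mathcal W$ contains all points with $2\rho\le r\le r_1$ and $t\ge t_1$.

\begin{lemma}\label{Zwake}
For $\rho/4\le r\le r_1$ and $t\ge t_1$,
\begin{equation}\label{Zup}
Z\le C(d_++r^{2\gamma-2}),\qquad 0\le Z_r\le C(d_++r^{2\gamma-2})^{1/2}.
\end{equation}
In $\mathcal W$ we have $Z\ge d/C$ and $p\ge\frac34r^{1-n}Z$. Here $C$ does not depend on $X_1$.
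\end{lemma}

\begin{proof}
For $y\le1$, \eqref{P1} gives $Z\le C\rho^{2\gamma-2}$. Since $d_t\asymp1$ and $\mathcal Ld\le0$, a large multiple of $d$ is a supersolution for $Z$ in $\{y\ge1\}$. Thus $Z\le C(d_++\rho^{2\gamma-2})$ everywhere. On the backward cylinder of radius $\ell=(d_++r^{2\gamma-2})^{1/2}\le r/2$ at $(r,t)$, this gives $Z\le C\ell^2$. Now \eqref{grad} completes the proof of \eqref{Zup}.

Let $(r,t)\in\mathcal W$. If $0\le t-t'\le d/C$ with $C$ large, then $\rho(t')^\gamma\le r^\gamma-d/2$. Hence
\[
r_{D+1}(t')^\gamma\le r^\gamma-d/2+Cr^{2\gamma-2}\le r^\gamma
\]
for large $X_1$. By \eqref{P2} and \eqref{Zlow}, $Z\ge d/C$.

Finally, define $\tau$ by $\rho(\tau)=r$, so that $t-\tau\le Cd$. By \eqref{P3}, $\J w(\tau)\le C\beta(\tau)\le Cr^{2\gamma-2-n}$. For all $t'$ and $t''$, \eqref{green} gives
\[
\int_{B_r}e^{t''\Delta}w(t')=\int_{B_r}(1-\Delta)^{-1}e^{t''\Delta}u(t')\le Cr^2 .
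\]
Splitting the integral $\J w(t)$ at time $\tau$, we obtain $W+Ar^n\le C(r^{2\gamma-2}+r^2d)\le Z/4$. The bound on $p$ follows from \eqref{UZ}.
\end{proof}

The expected width and height of the shell are
\[
\lambda:=(c/\sigma)^{1/2}=\frac1{c\sqrt\Lambda},\qquad \Pi:=\frac\sigma\lambda\asymp\rho^{-(2\gamma-2)j},\qquad\text{where }j:=\max\Big\{2,\frac{n-2}4\Big\}.
\]
Observe that $j\gamma<n$. Put $\hat p:=p-(n-1)/r$.

\begin{lemma}\label{tube}
For each $X_2$ there are $\delta,C>0$ such that the following holds for $t$ near $T$, $r\ge\rho/2$ and $y\le X_2$. Let $\Gamma'=-\hat p(\Gamma,\cdot)$ with $\Gamma(t)=r$. Then the tube
\[
\mathcal T=\{(r',t'):\ |r'-\Gamma(t')|\le\delta\lambda(t),\ 0\le t-t'\le\delta^2\lambda(t)^2\}
\]
lies in $\{|r'-r|\le1/c(t)\}$, and $u(r,t)\le C\,\Pi\operatorname{osc}_{\mathcal T}U$.
\end{lemma}

\begin{proof}
Where $r\ge\rho/4$ and $y$ is bounded above, \eqref{lapv}, \eqref{P3} and \eqref{Zup} give $|\hat p|\le C\sigma/c^2$ and $|\hat p_r|\le C\sigma/c=C\lambda^{-2}$. The first bound gives the inclusion for small $\delta$. By the second, the drift of the equation for $U$ is $O(1/\lambda)$ on $\mathcal T$ in the frame moving with $\Gamma$. Apply \eqref{grad} to $U-\inf_{\mathcal T}U$.
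\end{proof}

\begin{lemma}\label{point}
As $t\nearrow T$, $u(\cdot,t)$ converges locally uniformly in $\overline\Omega\setminus\{0\}$ to a function $f$. Moreover, $u\le Cd^{-j}$ in $\mathcal W$, $u(0,t)\le C$, $\|u(\cdot,t)\|_{L^\infty}\le C\Pi$, and
\begin{equation}\label{outer}
\lim_{X_2\to\infty}\ \limsup_{t\nearrow T}\ \sup_{|y|\ge X_2}u/\Pi=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $|p|\le Cr^{1-n}$ and $U(R,t)$ is constant, $L^q$ estimates up to the boundary show that $U_r$ is uniformly H\"older continuous on $[r,R]\times[T/2,T)$ for each $r>0$. This proves the first claim.

In $\mathcal W$ consider $\bar u=e^g=Z^{-3/2}d^{3/2-j}\asymp d^{-j}$. There we have $Z\asymp d$, $Z_r\le C\sqrt d$, $r^{2\gamma-2}\le d\le r^2$ and $|Z_t-Z_{rr}|\le C$. Consequently,
\[
\Big|g_t-g_{rr}-\frac{n-1}rg_r-g_r^2\Big|\le\frac Cd\le\frac{Cr^{\gamma-n}}{X_1},
\]
where we used $3\gamma\le n+2$. By Lemma~\ref{Zwake} and \eqref{lapv},
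\[
-pg_r\ge\tfrac98r^{1-n}Z_r+r^{\gamma-n}/C,\qquad \Delta v\ge-r^{1-n}Z_r-A .
\]
For large $X_1$ and small $r_1$ it follows that $\bar u_t-\Delta\bar u+\nabla\cdot(\bar u\nabla v)\ge0$ in $\mathcal W$. On the inner boundary of $\mathcal W$, Lemma~\ref{tube} gives $u\le C\Pi\le C\bar u$. On $r=r_1$ and on $t=t_1$, $u$ is bounded. Hence $u\le C\bar u$ by comparison.

For $\rho/2\le r\le\rho$, Lemma~\ref{tube} and \eqref{P1} give $u\le C\Pi(e^{\theta y}+\rho^n)$. For $r\le3\rho/4$, \eqref{P1} shows that $a$ is bounded, and $|p|/r\le C\sigma/(c^2\rho)$. Applying \eqref{grad} to \eqref{ab} with $\ell=c^2/\sigma$, we obtain
\[
u=na+ra_r\le C+Cr\sigma/c^2\qquad\text{for }r\le\rho/2 .
\]
The right side is bounded at $r=0$ and is $o(\Pi)$ throughout. Together with Lemma~\ref{tube}, these estimates prove the remaining claims.
\end{proof}

Since $j\gamma<n$, the mass in $\{2\rho(t)<|x|<r\}$ is at most $Cr^{n-j\gamma}$ for $r\le r_1$ and $t\ge t_1$. Therefore, with $M_*:=\lim_{r\to0}\lim_{t\nearrow T}U(r,t)$,
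\begin{equation}\label{atom}
u(\cdot,t)\overset*\rightharpoonup\omega M_*\delta_0+f,\qquad U(2\rho(t),t)\to M_*,\qquad 1-T\le M_*/M\le e^{4nAT}.
\end{equation}
The last bounds come from \eqref{P2} and Lemma~\ref{crude}.

\begin{lemma}\label{tail}
There is $X_3$ such that $U\ge M_*(1-e^{X_3-y})-o(1)$ uniformly for $y\ge X_3$.
\end{lemma}

\begin{proof}
The radius $2\rho$ corresponds to $y=3N/2$. For $X_3\le y\le3N/2$, Lemma~\ref{Zwake} gives $P\ge y/C$. So for large $X_3$ and $t$ near $T$, the coefficient of $\tilde U_y$ in \eqref{Ueq} is at least $8$, while $(r/\rho)^2\le4$. Given $\varepsilon>0$, the function
\[
(M_*-\varepsilon)\big(1-e^{X_3-y}-C_\varepsilon e^{-y-s}\big)
\]
is then a subsolution. By \eqref{atom}, it lies below $U$ on both lateral boundaries for $s\ge s_\varepsilon$. It is negative at $s=s_\varepsilon$ if $C_\varepsilon$ is large. Since $s\to\infty$ as $t\nearrow T$, the claim follows by comparison and by monotonicity in $y$.
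\end{proof}

By \eqref{P1} and Lemma~\ref{tail},
\begin{equation}\label{median}
|r_*-\rho|\le C/c=o(\rho).
\end{equation}

\section{Rigidity of the limiting fronts}\label{S5}

This section classifies the entire solutions that arise from rescaling the shell. Call $\xi:\R\to\R$ a \emph{path} if its difference quotients lie in $[-C,-1/C]$ for some $C$. A \emph{front} is a classical solution $(F,q)$ on $\R^2$ of
\begin{equation}\label{front}
F_t=F_{xx}+qF_x,\qquad q_t=q_{xx}+F,
\end{equation}
with $0\le F\le1$, $F_x\ge0$ and $q\ge0$, such that for some path $\xi$ and some $C,\vartheta>0$, with $z=x-\xi(t)$,
\begin{equation}\label{tails}
F+q\le Ce^{\vartheta z}\quad(z\le0);\qquad 1-F\le Ce^{-\vartheta z},\quad z/C-C\le q\le C(1+z)\quad(z\ge0).
\end{equation}
After mollification we may assume that $\xi\in C^1$. By \eqref{grad}, $F_x\le Ce^{-\vartheta|z|/2}$. The translates of a front by $(\xi(t_k),t_k)$ converge locally, along a subsequence, to a front. Together with the strong maximum principle, this shows that $F$ stays away from $0$ and $1$ on each strip $|z|\le X$.

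\begin{proposition}\label{liou}
If fronts exist, then there are $k_*>0$ and $\Phi$, with $\Phi(0)=\frac12$, such that every front satisfies $F(x,t)=\Phi(x+k_*t+x_0)$ for some $x_0\in\R$.
\end{proposition}

The proof uses the following sliding lemma. We write $F_a(x,t):=F(x+a,t)$.

\begin{lemma}\label{slide}
Let $(F^i,q^i)$, $i=1,2$, be fronts with paths $\xi^i$. Let $t_0\le\infty$, and suppose that $\xi^2-\xi^1$ is bounded above for $t\le t_0$. Then there are $a\in\R$ and times $t_k\le t_0$ such that $F^1\le F^2_a$ for $t\le t_0$, the sequence $(\xi^2-\xi^1)(t_k)$ is bounded, and
\[
(F^2_a-F^1)(\xi^1(t_k)+x,\,t_k+t)\to0\qquad\text{locally uniformly in }\R\times(-\infty,0].
\]
\end{lemma}

\begin{proof}
Only times $t\le t_0$ are considered, and $z=x-\xi^1(t)$. Choose $a_0$ so that $F^1\le F^2_a$ fails for all $a\le a_0$. We claim that there is $X$ with the following property: if $a\ge a_0$ and $F^1\le F_a^2$ on the strip $|z|\le X$, then $F^1\le F^2_a$ and $q^1\le q^2_a$ everywhere.

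Take $\varepsilon\le\vartheta/5$ with $-(\xi^1)'\ge4\varepsilon$, and put
\[
\varphi=\frac{\varepsilon^2\cosh(\varepsilon^2t/2)}{\cosh(\varepsilon z)},\qquad \psi=\cosh(\varepsilon^2t/2)\,e^{\varepsilon z},\qquad g=F^1-F^2_a,\qquad \tilde g=q^1-q^2_a .
\]
If the conclusion fails, then by \eqref{tails} the function $\max\{g/\varphi,\tilde g/\psi\}$ attains a positive maximum $m$. Since $\psi_t-\psi_{xx}\ge\frac52\varepsilon^2\psi>\varphi$ and $\tilde g_t-\tilde g_{xx}=g\le m\varphi$, the maximum is not attained by $\tilde g/\psi$. So $g=m\varphi$ at some point with $|z|>X$. At this point,
\[
m(\varphi_t-\varphi_{xx})\le g_t-g_{xx}=q^1g_x+\tilde gF^2_{a,x}=q^2_ag_x+\tilde gF^1_x,\qquad g_x=m\varphi_x .
\]
Suppose $z<-X$ with $X$ large. Then $\varepsilon\varphi/2\le\varphi_x\le\varepsilon\varphi$, and so $0\le F^2_{a,x}\le F^1_x$. The first expression for $g_t-g_{xx}$ gives
\[
\tfrac12\varepsilon^2\varphi\le\varphi_t-\varphi_{xx}\le\varepsilon q^1\varphi+\psi F^1_x .
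\]
This is false for large $X$, because $q^1\to0$ and $\psi F^1_x/\varphi\to0$ as $z\to-\infty$. Suppose instead that $z>X$. The second expression gives
\[
-C\varphi\le-\tfrac12\varepsilon q^2_a\varphi+\psi F^1_x .
\]
This is also false for large $X$, because $\psi F^1_x/\varphi\to0$ and $q_a^2\to\infty$ as $z\to\infty$, uniformly in $a\ge a_0$. The claim is proved.

For large $a$, the ordering holds on the strip and hence everywhere. Let $a>a_0$ be the least shift for which it holds. Since $F^2_x$ is bounded, minimality and the claim force $\inf(F^2_a-F^1)=0$ on the strip. Let $t_k$ be the times of a minimizing sequence. Then $(\xi^2-\xi^1)(t_k)$ is bounded, because $F^1$ stays away from $1$ on the strip.

Along a subsequence, the translates converge to two fronts. For $t\le0$ their differences satisfy $g\le0$ and $\tilde g\le0$, and so $g_t-g_{xx}-q^1g_x\le0$. Moreover, $g$ vanishes at a point with $t=0$. By the strong maximum principle, $g\equiv0$ for $t\le0$.
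\end{proof}

\begin{proof}[Proof of Proposition~\ref{liou}]
Say that a front has \emph{mean speed} $k$ if $\xi(t)=-kt+O(1)$ as $t\to-\infty$. Suppose that two fronts had mean speeds $k^1>k^2$. Then $\xi^2-\xi^1\to-\infty$ as $t\to-\infty$, and Lemma~\ref{slide} applies with $t_0=0$. The times $t_k$ must be bounded, so the two fronts agree up to a shift for all sufficiently negative times. This is a contradiction. Hence at most one mean speed $k_*$ occurs.

Let $F$ be any front and let $\tau\ne0$. Apply Lemma~\ref{slide} to $F$ and $F(\cdot,\cdot+\tau)$ with $t_0=\infty$. We obtain $F(x,t)\le F(x+a,t+\tau)$ on $\R^2$, and a limit front for which equality holds when $t\le0$. This limit front has mean speed $-a/\tau$, so $a=-k_*\tau$. As $\tau$ may have either sign, $F$ is a function of $x+k_*t$. One more application of Lemma~\ref{slide} shows that any two such waves are translates of each other.
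\end{proof}

For $n\ge11$ the limit of $F$ will be a step function. Let $\Nn$ be the standard normal distribution function. We shall use the elementary identity $\int_0^\infty\Nn(-k\sqrt{\tau/2})\dd\tau=k^{-2}$ for $k>0$.

\begin{lemma}\label{step}
Let $\zeta:\R\to\R$ be uniformly continuous and within bounded distance of a path. If
\begin{equation}\label{int}
\int_0^\infty\Nn\Big(\frac{\zeta(t)-\zeta(t-\tau)}{\sqrt{2\tau}}\Big)\dd\tau=1\qquad\text{for all }t\in\R,
\end{equation}
then $\zeta(t)=\zeta(0)-t$.
\end{lemma}

\begin{proof}
Fix $\tau_0\ne0$ and let $a=\sup_t(\zeta(t+\tau_0)-\zeta(t))$. A limit $\hat\zeta$ of translates of $\zeta$ attains this supremum at $t=0$. It satisfies \eqref{int} by dominated convergence. For $\tau\ge0$,
\[
\hat\zeta(\tau_0)-\hat\zeta(\tau_0-\tau)\ge\hat\zeta(0)-\hat\zeta(-\tau),
\]
and \eqref{int} at $t=\tau_0$ and at $t=0$ forces equality. So $\hat\zeta(t)+kt$ is periodic for $t\le0$, where $k=-a/\tau_0>0$. Evaluating \eqref{int} at a maximum point and at a minimum point of this periodic function gives $k^{-2}\le1\le k^{-2}$. Thus $\zeta(t+\tau_0)-\zeta(t)\le-\tau_0$ for all $t$ and $\tau_0$, and the lemma follows.
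\end{proof}

\section{Exact asymptotics of the shell}\label{S6}

We now identify the limits of rescaled solutions. Let $t_k\nearrow T$ be arbitrary, and put $\rho_k=\rho(t_k)$, $\Lambda_k=\Lambda(t_k)$ and $\nu=M_*/M$. Let $c_k=(M_*\rho_k^{1-n})^{1/3}$ if $n\le9$, and $c_k=c(t_k)$ if $n\ge11$. In both cases $c_k\asymp c(t_k)$. Define
\[
(F_k,q_k,P_k)(x,t):=\Big(\frac U{M_*},\frac{c_k^2Z}{M_*},\frac{\hat p}{c_k}\Big)\Big(\rho_k+\frac x{c_k},\,t_k+\frac t{c_k^2}\Big),\qquad \xi_k(t):=c_k\Big(\rho\Big(t_k+\frac t{c_k^2}\Big)-\rho_k\Big).
\]
Since $c^2(T-t)\to\infty$, the domains of these functions exhaust $\R^2$. We have $F_{k,t}=F_{k,xx}+P_kF_{k,x}$, and $q_{k,t}=q_{k,xx}+F_k+o(1)$ locally uniformly.

Along a subsequence, $\xi_k$ converges to a path $\xi$, $F_k$ converges weakly-$*$ to some $F$, and $(q_k,q_{k,x})\to(q,q_x)$ locally uniformly. By \eqref{P1}, \eqref{atom} and Lemmas~\ref{Zwake} and \ref{tail}, $F$ is nondecreasing in $x$, $0\le F\le1$, and \eqref{tails} holds. The constants there do not depend on the sequence $(t_k)$.

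\begin{proof}[Proof of Theorem~\ref{T2}\,(i)]
By \eqref{P3} and Lemma~\ref{rates}, $r^{1-n}W/c\le C(\Lambda-1)\to0$ near the shell. Hence $P_k\to q$ and $(F_k,F_{k,x})\to(F,F_x)$ locally uniformly, and $(F,q)$ is a front. In particular, fronts exist. By Proposition~\ref{liou}, $F=\Phi(x+k_*t+x_0)$. Since $\Phi'>0$ by the strong maximum principle, \eqref{front} shows that $q=Q(x+k_*t+x_0)$, and it yields the stated equations for $\Phi$ and $Q$.

The definition of $r_*$ gives $c_k(r_*(t_k)-\rho_k)\to-x_0$. Also $u=M_*r^{1-n}c_kF_{k,x}$. So the convergence to $\Phi'$ holds for bounded $y$, and by \eqref{outer} it holds uniformly in $\Omega$.

Furthermore, $\xi(\Theta)=-k_*\Theta+O(1)$ uniformly in $\Theta>0$. Fix $\Theta$ and put $\Delta t=\Theta(M_*\rho(t)^{1-n})^{-2/3}$. Since $(t_k)$ was arbitrary, for all $t$ close to $T$ we have
\[
\rho(t)^\gamma-\rho(t+\Delta t)^\gamma=\gamma M_*^{1/3}\big(k_*+O(1/\Theta)\big)\Delta t .
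\]
Sum over consecutive intervals of this form, let $\Theta\to\infty$, and use \eqref{median}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}\,(ii)]
Now $\Lambda\to\infty$ and $\beta\to\infty$.

\emph{Step 1: the drift.} By \eqref{P1}, \eqref{atom}, Lemma~\ref{tail} and \eqref{green},
\[
w=\frac{M_*+o(1)}{n-2}\,\rho^{2-n}\qquad\text{uniformly in }B_\rho .
\]
Indeed, for fixed $\delta>0$, the cells in $B_{(1-\delta)\rho}$ contribute $O(1)$. Those outside $B_{(1+\delta)\rho}$ contribute $o(\rho^{2-n})$.

Now $T-t'=o(\rho(t')^2)$, \eqref{P3} holds, and $\beta\to\infty$. It follows that $\J w=(\nu+o(1))n\beta$ in $B_{(1-\delta)\rho}$ for each $\delta>0$. Using \eqref{P3} again, we get $W=(\nu+o(1))\beta r^n$ for bounded $y$. By \eqref{UZ} and \eqref{lapv},
\begin{equation}\label{Pk}
\frac{P_k}{\nu\Lambda_k}\to q-1,\qquad \frac{P_{k,x}}{\nu\Lambda_k}\to q_x\qquad\text{locally uniformly.}
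\end{equation}
By \eqref{tails}, $q\le Ce^{\vartheta z}$ on $\R^2$ for small $\vartheta$. Hence $e^{\tau\partial_x^2}q(\cdot,t-\tau)\to0$ pointwise as $\tau\to\infty$, and
\begin{equation}\label{duh}
q(\cdot,t)=\int_0^\infty e^{\tau\partial_x^2}F(\cdot,t-\tau)\dd\tau .
\end{equation}
In particular $q_x>0$. So $q(\zeta(t),t)=1$ defines a continuous function $\zeta$, and $\zeta-\xi$ is bounded.

\emph{Step 2: concentration.} Fix $\Theta>0$. Let $\Gamma_k'=-P_k(\Gamma_k,t)$ with $\Gamma_k(-\Theta-1)=\zeta(-\Theta-1)$. Away from $\zeta$, this vector field points toward $\zeta$ with diverging speed, by \eqref{Pk}. Hence $\Gamma_k\to\zeta$ uniformly on $[-\Theta-1,\Theta]$.

Let $\varepsilon>0$. Choose $X$ so large that, for large $k$, $F_k$ is within $\varepsilon$ of $0$ at $x=\xi_k-X$ and within $\varepsilon$ of $1$ at $x=\xi_k+X$. On the window between these two curves, $P_{k,x}\ge2a_0\Lambda_k$ for some $a_0>0$. In the variable $x'=x-\Gamma_k(t)$, the drift of the equation for $F_k$ is $P_k(x,t)-P_k(\Gamma_k,t)$. Put
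\[
\mu_k(t)=\min\big\{\mu_0e^{a_0\Lambda_k(t+\Theta+1)},\sqrt{a_0\Lambda_k}\big\},
\]
with $\mu_0$ so small that $\mu_0|x'|\le1$ on the window. Where $\mu_k|x'|\ge1$, we have $(2a_0\Lambda_k\mu_k-\mu_k')|x'|\ge\mu_k^2$. So $\varepsilon+e^{1-\mu_k|x'|}$ is a supersolution there. Comparing it with $F_k$ for $x'<0$ and with $1-F_k$ for $x'>0$, we obtain for large $k$
\begin{equation}\label{conc}
|F_k-\mathbf 1_{\{x'>0\}}|\le\varepsilon+e^{1-\sqrt{a_0\Lambda_k}\,|x'|}\qquad\text{for }|t|\le\Theta,\ |x-\xi_k|\le X .
\end{equation}
Thus $F=\mathbf 1_{\{x>\zeta(t)\}}$, and \eqref{duh} becomes \eqref{int}. On each strip around $\xi$, the function $q$ is uniformly continuous, and $q_x$ has a positive lower bound by \eqref{duh}. Hence $\zeta$ is uniformly continuous. Lemma~\ref{step} gives $\zeta(t)=\zeta(0)-t$, and then
\[
q_x(\zeta(t),t)=\int_0^\infty(4\pi\tau)^{-1/2}e^{-\tau/4}\dd\tau=1 .
\]

\emph{Step 3: the speed.} We now have $\xi(\Theta)=-\Theta+O(1)$, and $(t_k)$ was arbitrary. So for each $\Theta$ and all large $s$, $\int_s^{s+\Theta}V=\Theta+O(1)$, with $O(1)$ independent of $\Theta$. With $\ell=\ln(1/\rho)$ we have $\mathrm d\ell=V\dd s/N$, and $N$ varies by a factor $1+o(1)$ on bounded $s$-intervals. Hence the mean of $1/V$ over $\ell$-intervals of any fixed length tends to $1$. By \eqref{HY}, $H/\sqrt Y\to1$ and
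\[
\frac{\mathrm d\sqrt Y}{\mathrm d\ell}+\frac{n-6}2\sqrt Y=\frac{1+o(1)}{2n(n-2)V}.
\]
Variation of constants gives $\sqrt Y\to1/\kappa_n$, that is, $c\rho^3\to\kappa_n$. Since $-(\rho^4)'=4Vc\rho^3$, we conclude that $\rho^4\sim4\kappa_n(T-t)$. By \eqref{median} the same holds for $r_*$, and $c\sqrt{\nu\Lambda}\,\lambda_*\to1$.

\emph{Step 4: the profile.} Rescale $F_k$ once more, using the variables $\hat x=\sqrt{\nu\Lambda_k}\,x'$ and $\hat t=\nu\Lambda_kt$. By \eqref{Pk} and Step 2, the drift tends to $\hat x$. So, along a subsequence, $F_k$ and its $\hat x$-derivative converge locally uniformly, and the limit $\hat F$ is a bounded entire solution of $\hat F_{\hat t}=\hat F_{\hat x\hat x}+\hat x\hat F_{\hat x}$. By \eqref{conc}, $\hat F$ tends to $0$ as $\hat x\to-\infty$ and to $1$ as $\hat x\to\infty$, uniformly in $\hat t$. Letting $\tau\to\infty$ in the formula
\[
\hat F(\hat x,\hat t)=\int_\R\hat F\big(e^\tau\hat x+\sqrt{e^{2\tau}-1}\,z,\ \hat t-\tau\big)\,\Nn'(z)\dd z,
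\]
we find $\hat F=\Nn(\hat x)$. In particular, $r_*$ corresponds to $\hat x=o(1)$, and the Gaussian asymptotics hold for bounded $\hat x$.

It remains to see that $u/\Pi$ is small for large $|\hat x|$. By \eqref{outer} we may assume $|y|\le X_2$. Since $P_{k,x}>0$, solutions of $\Gamma'=-P_k$ separate backward in time. So on the tube of Lemma~\ref{tube}, the value of $|\hat x|$ drops by at most a constant. By \eqref{conc}, with $\varepsilon$ chosen after $X_2$, the oscillation of $U$ on this tube is as small as we wish when $|\hat x|$ is large. Lemma~\ref{tube} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Proposition~\ref{trap}, Lemma~\ref{point} and \eqref{atom} give the bounds on $T$, $M_*$ and $u(0,t)$, as well as the convergence of $u$. Lemma~\ref{rates} and \eqref{median} give the order of $r_*$. The stated rates for $\|u\|_{L^\infty}$ are those of $\Pi$, so the upper bound follows from Lemma~\ref{point}.

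For $n\le10$, \eqref{P1} and \eqref{P2} place a fixed amount of mass in a bounded range of $y$. Hence $\|u\|_{L^\infty}\ge\sigma c/C\asymp\Pi$, because $\Lambda\asymp1$. For $n\ge11$, the lower bound follows from Theorem~\ref{T2}\,(ii).
\end{proof}

\section{Initial data leading to collapse}\label{S7}

It remains to exhibit data that satisfy \eqref{H}.

\begin{proof}[Proof of Theorem~\ref{T3}]
Choose $\alpha\in(0,\frac13)$ with $4+4\alpha<n/p$, and choose $A>\max\{1,\|u_0\|_{L^\infty},\|\Delta v_0\|_{L^\infty}\}$. For small $\rho_0$ put $h=\frac12\rho_0^{1+\alpha}$. Let $\phi\ge0$ be a smooth radial function supported in $\mathcal A$, with
\[
\int_\Omega\phi=2\omega\rho_0^{n-4-3\alpha},\qquad \phi\le C\rho_0^{-4-4\alpha}.
\]
The function $\big(1-\int_\Omega\phi/\int_\Omega u_0\big)u_0+\phi$ has the same mass as $u_0$. For it, $M=(2+o(1))\rho_0^{n-4-3\alpha}$ as $\rho_0\to0$, so together with $v_0$ it satisfies \eqref{H}. It converges to $u_0$ in $L^p(\Omega)$, because $\|\phi\|_{L^p}\le C\rho_0^{n/p-4-4\alpha}\to0$.

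For the last assertion, fix $m'\in(m_1,m_2)$ and take $v_0=0$ and $u_0=(m-m')/|\Omega|+\phi$. Here $\phi\ge0$ is smooth and radial, has mass $m'$, and is supported in an annulus $\mathcal A$ of width $h=\rho_0^n$. For a large fixed $A$ and small $\rho_0$, \eqref{H} holds. By Theorem~\ref{T1}, $\omega M_*\to m'$ as $\rho_0\to0$.
\end{proof}

\end{document}
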